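\documentclass[preprint,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\hQ}{\hat{\mathbf{Q}}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\begin{document}

\title{Proof of a non-dispersing shear band in the dynamic structure factor of generic disordered solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inelastic X-ray spectra of glasses show a non-dispersing band that has been assigned to transverse dynamics and conjectured to be universal. We prove that shear vibrations give such a band in harmonic solids whose force constants have a smooth joint distribution. At every wavevector $\bQ$ and every frequency, the averaged longitudinal current spectrum is at least an explicit multiple of the spectrum of the local shear strain in the plane normal to $\bQ$. The bound holds for any geometry, sample size and strength of disorder, and its order in the disorder is optimal. It remains valid when the springs relax viscoelastically. Models whose force constants are fixed functions of the positions lie outside the hypothesis.
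\end{abstract}

\maketitle

Inelastic X-ray scattering (IXS) couples only to displacements along the exchanged momentum $\bQ$. Nevertheless, the dynamic structure factor $S(Q,\omega)$ of many disordered systems has a feature at the frequency of the transverse vibrations. Following simulations of water \cite{sampoli}, Scopigno \textit{et al.} \cite{source} found in glassy glycerol a secondary peak (SP) at $\hbar\Omega_T\approx8.5$ meV. It does not disperse, grows with $Q$, and fades in the hot liquid. They assigned it to transverse modes that disorder makes partly longitudinal, and they expected it to occur in all disordered matter. Related features have since been studied in water \cite{water}, sodium \cite{sodium} and simulated glasses \cite{hu,mizuno}, where one now speaks of a flat band.

The theory of this band still rests on approximations. The plane-wave picture \cite{carpenter} assumes the form of the modes. Mode coupling theory \cite{goetze} and Euclidean random matrix theory \cite{erm}, the closest earlier treatments, obtain a second peak from a closure or a partial resummation. A recent resonant-coupling model \cite{baggioli} takes the coupling to the band as an input. Simulations find the longitudinal band strong in silica and hardly visible in Lennard-Jones and soft-sphere glasses \cite{mizuno}. To our knowledge, no result guarantees that shear motion contributes at a given finite $Q$ and frequency in a macroscopic sample. The obstacle is interference. Each distorted region converts some shear into motion along $\bQ$, but the amplitudes from different regions belong to the same mode and might cancel.

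Here we bound this cancellation, and so prove the expectation of Ref.~\cite{source} for generic force-constant disorder. The longitudinal spectrum lies above a floor with three properties: \textit{i)} its line shape is that of the local shear strain and does not disperse; \textit{ii)} its weight grows as $Q^2$ and saturates at interatomic wavelengths; \textit{iii)} it holds with the same constant when the springs relax. The method is to vary the disorder in directions that change the eigenvectors but no eigenfrequency. We borrow integration by parts from Mermin's form of the Bogoliubov inequality \cite{mermin}, and local rotations from Wegner's orbital model \cite{wegner}. Mermin--Wagner arguments in the space of disorder have been used before, to prove localization for band matrices \cite{cipolloni}.

Consider $N$ atoms of mass $m$ at arbitrary equilibrium positions $\br_i$. The random dynamical matrix $D$ has orthonormal modes $e_n$ and frequencies $\omega_n$. For a frequency window $I$ put $M(I)=\sum_{\omega_n\in I}e_ne_n^{T}$. The longitudinal current spectrum is
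\begin{equation}
C_L(\bQ,I)=\frac1N\,\mathbb E\big[\psi^\dagger M(I)\psi\big],\qquad
\psi_i=\hQ\,e^{i\bQ\cdot\br_i},
\label{CL}
\end{equation}
where $\mathbb E$ is the disorder average. Its density in $\omega$ gives the classical one-phonon intensity $S(\bQ,\omega)=f_Qk_BTQ^2C_L(\bQ,\omega)/2m\omega^2$. As usual, the Debye-Waller factor $f_Q$ is taken to be common to all atoms. Every inequality between spectra below holds for each window $I$, however narrow.

Choose any family of disjoint tetrahedra $\alpha$, each made of four non-coplanar atoms. We call them units, and we count any leftover atom as a unit that cannot deform. Let $V_\alpha$ be the six-dimensional space of displacements of tetrahedron $\alpha$ that are orthogonal to its rigid motions, and let $P_\alpha$ project on it. Measure the vertices $\bx_i$ from their centroid and set $\Gamma_\alpha=\sum_i\bx_i\bx_i^T$. Any displacement of the unit has the form $\mathbf u_i=\mathbf t+F\bx_i$, and the symmetric part of $F$ is the local strain \cite{falk}. For a symmetric tensor $\varepsilon$, the pattern $\mathbf b_i=\varepsilon\Gamma_\alpha^{-1}\bx_i$ satisfies $b\cdot u=\tr(\varepsilon F)$. It therefore lies in $V_\alpha$ and measures one strain component. The tensors with $\tr\varepsilon=0$ and $\varepsilon\hQ=0$ give a two-dimensional space of patterns, with orthonormal basis $b_{\alpha1},b_{\alpha2}$. The normalized spectrum of the local shear in the plane normal to $\bQ$ is
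\begin{equation}
g_\alpha(I)=\frac12\sum_{k=1}^2\mathbb E\big[b_{\alpha k}^TM(I)\,b_{\alpha k}\big].
\label{g}
\end{equation}
It does not depend on $|\bQ|$. The patterns $b_{\alpha k}$ move no atom along $\bQ$, so $b_{\alpha k}\cdot\psi=0$: by themselves they do not scatter.

Let $\mathcal G=\prod_\alpha SO(V_\alpha)$ be the group that rotates the deformations of each unit into one another and leaves the rigid motions of every unit fixed. For $U\in\mathcal G$, the map $D\to UDU^T$ preserves all frequencies, and hence stability. It also preserves translational and rotational invariance, and it creates no coupling between units that were uncoupled. The solid $UDU^T$ is thus as admissible as $D$. Our only hypothesis is that the ensemble weights such solids smoothly. Precisely, the sample is specified by random parameters $\xi$ on which $\mathcal G$ acts, with $D(U\xi)=UD(\xi)U^T$. Their probability is $e^{-\Phi(\xi)}d\nu(\xi)$, where $\nu$ is invariant under $\mathcal G$. The function $\Phi$ is twice continuously differentiable along the orbits, and for some $J\ge0$
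\begin{equation}
\frac{d^2}{dt^2}\Phi(e^{tA}\xi)\Big|_{t=0}\le J\,|A|^2,\qquad |A|^2=-\tfrac12\tr A^2,
\label{H}
\end{equation}
for all $\xi$ and all generators $A$ of $\mathcal G$. No independence is assumed. Small $J$ means strong disorder, and the examples below have $J$ independent of $N$.

\textit{Theorem.} Under hypothesis (\ref{H}), for every $N$, $\bQ\neq0$ and $\omega$,
\begin{equation}
C_L(\bQ,\omega)\ \ge\ \frac{1}{1+J}\,\frac1N\sum_\alpha\Lambda_\alpha(\bQ)\,g_\alpha(\omega),
\qquad \Lambda_\alpha(\bQ)=|P_\alpha\psi|^2 .
\label{main}
\end{equation}

The factor $\Lambda_\alpha$ is purely geometric. If the positions are also random, one applies Eq.~(\ref{main}) at fixed positions and then averages. The proof reduces to a statement about one mode on one orbit.

\textit{Lemma.} Let $\langle\cdot\rangle$ be the average over $U\in\mathcal G$ with weight $e^{-\Phi(U)}$ relative to the Haar measure, where $\Phi$ obeys Eq.~(\ref{H}) with $\xi=U$. Let $e$ and $\chi$ be real vectors with $\chi\cdot b_{\alpha k}=0$ for all $\alpha,k$, and put $u=Ue$. Then
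\begin{equation}
\langle(\chi\cdot u)^2\rangle\ge\frac{G}{2J+2},\qquad
G=\sum_{\alpha,k}|P_\alpha\chi|^2\,\langle(b_{\alpha k}\cdot u)^2\rangle .
\label{lemma}
\end{equation}

To prove it, set $\lambda_\alpha=|P_\alpha\chi|$ and keep only the units with $\lambda_\alpha>0$. The unit vector $a_\alpha=P_\alpha\chi/\lambda_\alpha$ is orthogonal to $b_{\alpha1}$ and $b_{\alpha2}$. Introduce the generators $A_{\alpha k}=b_{\alpha k}a_\alpha^T-a_\alpha b_{\alpha k}^T$, which are orthonormal in the norm of Eq.~(\ref{H}). The corresponding derivatives are $\partial_{\alpha k}h(U)=\frac{d}{dt}h(e^{tA_{\alpha k}}U)|_{t=0}$. For $p_\alpha=a_\alpha\cdot u$ and $q_{\alpha k}=b_{\alpha k}\cdot u$ we have
\begin{equation}
\partial_{\alpha k}p_\alpha=-q_{\alpha k},\qquad
\partial_{\alpha k}q_{\alpha l}=\delta_{kl}\,p_\alpha,\qquad
\partial_{\alpha k}(\chi\cdot u)=-\lambda_\alpha q_{\alpha k},
\label{rules}
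\end{equation}
and $\partial_{\alpha k}$ annihilates the $p$ and $q$ of the other units. Invariance of the Haar measure gives $\langle\partial_{\alpha k}h\rangle=\langle h\,\partial_{\alpha k}\Phi\rangle$.

The first step is to show that, for each $\alpha$ and $k$,
\begin{equation}
\langle p_\alpha^2\rangle\le(J+1)\langle q_{\alpha k}^2\rangle .
\label{step1}
\end{equation}
Drop the indices and let $y=p\,\partial\Phi+q$, so that $\langle hy\rangle=\langle p\,\partial h\rangle$ for any differentiable $h$. The choice $h=q$ gives $\langle qy\rangle=\langle p^2\rangle$. Integration by parts also gives
\begin{equation}
\langle pq\,\partial\Phi\rangle=\langle\partial(pq)\rangle=\langle p^2\rangle-\langle q^2\rangle .
\label{pq}
\end{equation}
The choice $h=y$ then yields
\[
\langle y^2\rangle=\langle p^2\partial^2\Phi\rangle+\langle p^2\rangle-\langle pq\,\partial\Phi\rangle\le J\langle p^2\rangle+\langle q^2\rangle .
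\]
By the Cauchy-Schwarz inequality, $\langle p^2\rangle^2\le\langle q^2\rangle(J\langle p^2\rangle+\langle q^2\rangle)$. If $\langle p^2\rangle\le\langle q^2\rangle$, Eq.~(\ref{step1}) is immediate. Otherwise the bracket is at most $(J+1)\langle p^2\rangle$, and Eq.~(\ref{step1}) follows again.

The second step treats all the units together, which is what controls their interference. Define
\begin{equation}
X=\sum_{\alpha,k}\lambda_\alpha q_{\alpha k}\partial_{\alpha k},\qquad
Y=X\Phi-2\sum_\alpha\lambda_\alpha p_\alpha .
\end{equation}
By Eq.~(\ref{rules}), the last term removes the divergence of $X$, so $\langle hY\rangle=\langle Xh\rangle$. The choice $h=\chi\cdot u$ gives $\langle(\chi\cdot u)Y\rangle=-G$. Since $Xq_{\alpha k}=\lambda_\alpha p_\alpha q_{\alpha k}$ and $Xp_\alpha=-\lambda_\alpha\sum_kq_{\alpha k}^2$, the choice $h=Y$ gives
\begin{equation}
\langle Y^2\rangle=
\Big\langle\sum_{\alpha k,\beta l}\lambda_\alpha\lambda_\beta\,q_{\alpha k}q_{\beta l}\,\partial_{\alpha k}\partial_{\beta l}\Phi\Big\rangle
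+\sum_{\alpha,k}\lambda_\alpha^2\langle p_\alpha q_{\alpha k}\,\partial_{\alpha k}\Phi\rangle+2G .
\label{Y2}
\end{equation}
At each $U$, the first sum is the second derivative of $\Phi$ along the generator $A=\sum\lambda_\alpha q_{\alpha k}A_{\alpha k}$ with its coefficients frozen. As $|A|^2=\sum\lambda_\alpha^2q_{\alpha k}^2$, its average is at most $JG$ by Eq.~(\ref{H}). The second sum is at most $JG$ by Eqs.~(\ref{pq}) and (\ref{step1}). Hence $\langle Y^2\rangle\le(2J+2)G$. The Cauchy-Schwarz inequality gives $G^2\le\langle(\chi\cdot u)^2\rangle(2J+2)G$, which proves the lemma.

We now deduce the theorem. Since $\nu$ is invariant, any non-negative $H$ satisfies
\[
\mathbb E[H]=\int d\nu(\xi)\int dU\,e^{-\Phi(U\xi)}H(U\xi),
\]
so it is enough to prove the inequality on each orbit. At fixed $\xi$, the modes of $D(U\xi)$ are the vectors $Ue_n$, and \textit{their frequencies do not depend on $U$}. The window $I$ therefore selects the same indices $n$ on the whole orbit. Apply the lemma to each of these modes, once with $\chi=\mathrm{Re}\,\psi$ and once with $\chi=\mathrm{Im}\,\psi$. Adding the results, and using $|P_\alpha\mathrm{Re}\,\psi|^2+|P_\alpha\mathrm{Im}\,\psi|^2=\Lambda_\alpha$, gives Eq.~(\ref{main}). For unequal masses and form factors the same proof applies in mass-weighted coordinates, because the shear patterns remain orthogonal to $\psi$.

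The $Q$ dependence of the floor is explicit. On a tetrahedron one can write $e^{i\bQ\cdot\br_i}=c+\mathbf k\cdot\bx_i$ with complex $c$ and $\mathbf k$. The displacement gradient of $\psi$ is then $F=\hQ\mathbf k^T$, whose symmetric part has squared norm at least $|\mathbf k|^2/2$. Let $\gamma_-$ and $\gamma_+$ be the extreme eigenvalues of $\Gamma_\alpha$. Minimizing over rigid motions gives $\Lambda_\alpha\ge\gamma_-|\mathbf k|^2/2$. On the other hand, $\gamma_+|\mathbf k|^2\ge\sum_i|\mathbf k\cdot\bx_i|^2=\sum_{i<j}\sin^2(\bQ\cdot\br_{ij}/2)$, with $\br_{ij}=\br_i-\br_j$. Thus
\begin{equation}
\Lambda_\alpha(\bQ)\ge\frac{\gamma_-}{2\gamma_+}\sum_{i<j}\sin^2\frac{\bQ\cdot\br_{ij}}2 .
\label{Lambda}
\end{equation}
This vanishes only at the isolated wavevectors for which the four atoms scatter in phase. For a regular tetrahedron of edge $d$, the first nonzero one has $Qd=\sqrt6\,\pi$, and $\Gamma_\alpha$ is $d^2/2$ times the identity. Suppose that $N/4$ such units, in any orientations, make up the sample. Using $\sin^2(x/2)\ge x^2/\pi^2$ for $|x|\le\pi$, we obtain
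\begin{equation}
C_L(\bQ,\omega)\ge\frac{(Qd)^2}{4\pi^2(1+J)}\;\bar g(\omega),\qquad Qd\le\pi,
\label{flat}
\end{equation}
where $\bar g$ is the mean of the $g_\alpha$. The same line shape, with a positive coefficient, bounds $C_L$ from below for all $0<Qd<\sqrt6\,\pi$. The orientational average of the sum in Eq.~(\ref{Lambda}) is $3[1-\sin(Qd)/Qd]$, which first reaches its plateau value at $Qd=\pi$. The floor in $S(Q,\omega)$ therefore crosses over from $Q^4$ to $Q^2$ at about $0.4$ times the main diffraction peak of a dense packing, $Q\approx7.7/d$. This is comparable to the onset of the SP reported in Ref.~\cite{source}.

Two examples show that hypothesis (\ref{H}) can be met arbitrarily close to a given solid. In the first, take any network of central springs $s$, written in the stable form $D=\sum_sK_sw_sw_s^T$ familiar from random-matrix models of glasses \cite{beltukov}. The stiffnesses $K_s\ge0$ are arbitrary. Let $w_s^0$ be the unit vector that stretches spring $s$. Draw the $w_s$ independently, with density proportional to $\exp(\kappa\,w_s^0\cdot w_s)$, on the unit sphere of displacements of the units touched by $s$ that are orthogonal to their joint rigid motions. Each spring is then misaligned by about $\kappa^{-1/2}$ in each direction. Every sample is stable and is invariant under translations and rotations. With $\xi=\{w_s\}$ and $\Phi=-\kappa\sum_sw_s^0\cdot w_s$, the derivative in Eq.~(\ref{H}) is $\kappa\sum_{s,\alpha}(A_\alpha w_s^0)\cdot(A_\alpha w_s)$, where $A_\alpha$ is the block of $A$ on $V_\alpha$. The operator norm of $A_\alpha$ is at most $|A_\alpha|$. Hence $J=\kappa z$, where $z$ is the largest number of springs touching one unit.

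In the second example, $D_0$ is the dynamical matrix of any finite solid, with only six zero modes and with all frequencies below $\omega_m$. Consider the linear space of symmetric matrices that annihilate rigid motions and couple only those units that $D_0$ couples. Let $\nu$ be the Lebesgue measure on this space, restricted to the invariant set $0\le D\le\omega_m^2$. Take Gaussian noise of any amplitude $\sigma>0$, that is, $\Phi=\tr(D-D_0)^2/2\sigma^2$ up to normalization. The derivative in Eq.~(\ref{H}) is $\tr([A,D_0][A,D])/\sigma^2$. Since $\|D-\omega_m^2/2\|\le\omega_m^2/2$, and likewise for $D_0$, each commutator has Frobenius norm at most $\sqrt2\,\omega_m^2|A|$. Hence $J=2\omega_m^4/\sigma^2$. In both examples the floor is of first order in the variance of the noise.

This order cannot be improved, and Eq.~(\ref{main}) is attained at $J=0$. To see this, let $D_0$ be a periodic crystal with one tetrahedron per cell and spectral projectors $M_0(I)$. Take $D=UD_0U^T$, where $U$ has weight $\exp(\kappa\sum_\alpha\tr U_\alpha)$, so that $J=2\kappa$. At $\kappa=0$ the vectors $U_\alpha^TP_\alpha\psi$ are independent, with zero mean and covariance $\Lambda_\alpha P_\alpha/6$. Also $g_\alpha(I)=\tr[P_\alpha M_0(I)]/6$. Therefore
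\begin{equation}
C_L(\bQ,I)=\frac1N\psi_R^\dagger M_0(I)\psi_R+\frac1N\sum_\alpha\Lambda_\alpha g_\alpha(I),
\qquad\psi_R=\psi-\sum_\alpha P_\alpha\psi .
\end{equation}
Because $\psi_R$ is a Bloch wave, the first term consists of at most twelve dispersing lines. Between them Eq.~(\ref{main}) is an equality, and the van Hove features of the crystal appear at $Q$-independent frequencies. For large $\kappa$ and a window free of the dispersing lines, $C_L(\bQ,I)\le N^{-1}\mathbb E|U^T\psi-\psi|^2=O(1/J)$, while $g_\alpha(I)$ tends to its value in the crystal.

Randomness alone would not be enough. In a cubic crystal with $\bQ$ along a cube axis, give arbitrary random stiffnesses to the central springs that are normal to $\bQ$. They are not stretched by $\psi$, which remains an exact mode, so $C_L$ is a single line.

A simpler version of the argument applies to positional disorder and involves the whole density of states $g(\omega)$. Let the sample be periodic, with $\bQ$ one of its wavevectors. Suppose that, for given $D$, the positions have a smooth density $e^{-\Phi(\br)}$ whose Hessian $\nabla^2\Phi$ is at most $J_r$. For an ensemble with at least cubic symmetry,
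\begin{equation}
C_L(\bQ,\omega)\ge\frac{Q^2}{Q^2+J_r}\,g(\omega).
\label{pos}
\end{equation}
This is Mermin's inequality applied to one mode at a time. Fix $D$ and a mode, and put $c_i=\hQ\cdot\mathbf e_n(i)$, $c^2=\sum_ic_i^2$, $v_i=c_ie^{i\bQ\cdot\br_i}$ and $\partial_i=\hQ\cdot\nabla_i$. With $X=\sum_iv_i\partial_i$ and $Y=X\Phi-\sum_i\partial_iv_i$, we again have $\langle hY\rangle=\langle Xh\rangle$. The choice $h=\sum_iv_i^*$ gives $-iQc^2$. The choice $h=Y^*$ gives
\[
\langle|Y|^2\rangle=\Big\langle\sum_{i,j}v_iv_j^*\partial_i\partial_j\Phi\Big\rangle-iQ\sum_ic_i^2\langle\partial_i\Phi\rangle+Q^2c^2\le(J_r+Q^2)c^2,
\]
because $\langle\partial_i\Phi\rangle=0$. Thus $\langle|\sum_iv_i|^2\rangle\ge Q^2c^2/(Q^2+J_r)$, and summing over the modes in $I$ gives Eq.~(\ref{pos}). The coefficient tends to one at large $Q$, where the incoherent limit is recovered. This version suits Born--von K\'arm\'an models, which impose translational invariance only. With exact rotational invariance $D$ constrains the positions, and Eq.~(\ref{main}) is the one to use.

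We turn to the effect of structural relaxation. The proof of Eq.~(\ref{main}) used only two properties of $M(I)$: it is a real non-negative matrix, hence a sum of terms $ee^T$, and it transforms into $UM(I)U^T$. In the first example, replace each $K_s$ by a passive memory function that does not depend on $\xi$. The velocity spectral matrix, $M(\omega)=(2/\pi)\,\mathrm{Re}\,[-i\omega+iD(\omega)/\omega]^{-1}$, has both properties. Equation (\ref{main}) therefore holds with the same $J$ for any relaxation times. Within this linear model, the intensity at $\Omega_T$ cannot vanish, even at a single generic $\bQ$, unless the shear spectrum vanishes there too.

For Maxwell springs with a common relaxation time $\tau$, each $\delta(\omega-\omega_n)$ becomes
\begin{equation}
\frac2\pi\,\frac{\omega_n^2/\tau}{(\omega^2-\omega_n^2)^2+\omega^2/\tau^2}.
\end{equation}
A narrow shear band at $\Omega_T$ then gives a floor in $S(Q,\omega)$ proportional to the inverse of $x[(x-1)^2+x/(\Omega_T\tau)^2]$, with $x=\omega^2/\Omega_T^2$. This cubic has a local minimum at positive $x$ exactly when $\Omega_T\tau>(2-\sqrt3)^{-1/2}\approx1.93$. The floor thus loses its side peak at the scale $\Omega_T\tau\sim1$ invoked in Ref.~\cite{source}.

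The band in Eq.~(\ref{main}) is transverse in a sense that needs no assumption about the modes, since it is the spectrum of a shear strain. Where the modes are locally plane waves, it is also dominated by transverse sound. The two transverse branches carry a total squared deviatoric strain $\omega^2/v_T^2$, against $2\omega^2/3v_L^2$ for the longitudinal one. With the Debye weights $v^{-3}$, their share of $\bar g$ in an isotropic solid is $[1+\frac23(v_T/v_L)^5]^{-1}$, or 98\% for $v_T=v_L/2$. This estimate plays no part in the proofs.

The results have three limits. \textit{i)} They are lower bounds. They do not show that the total spectrum has a local maximum, or that shear supplies most of a measured peak. \textit{ii)} They concern ensembles that are smooth in the sense stated. Strictly central springs, and glasses in which $D$ is a fixed function of the positions, are covered only after noise is added, and the floor then reflects that noise. \textit{iii)} We have not estimated $J$ for glycerol or any other material.

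To conclude, under generic force-constant disorder the selection rule that hides shear motion from IXS fails throughout the shear spectrum, by an amount that does not decrease with the size of the sample. The non-dispersing contribution inferred from experiment in Ref.~\cite{source} follows from the inequality (\ref{main}), without weak disorder, a closure scheme or a large-$Q$ limit. Extending the bound to glasses with purely positional disorder and deterministic forces remains open.

\end{document}
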